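# A short proof of the degrees-of-freedom theorem for partly smooth regularizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaiter, Deledalle, Fadili, Peyré and Dossal obtained an unbiased estimate of the degrees of freedom of convex regression with a partly smooth penalty and an arbitrary design. Their proof combines Lewis's sensitivity theory with an o-minimal analysis of a transition set. We prove the formula without either tool, and under weaker hypotheses. The prediction is Lipschitz and agrees, at each relevant point, with one of countably many smooth maps. Lipschitz maps have equal derivatives almost everywhere on the set where they agree, and the formula follows.

We also give a short, self-contained proof of their local sensitivity theorem. For curved manifolds its exceptional set needs a correction, as we show by counterexample. Finally, under their o-minimality assumption, we remove the hypothesis that excluded the nuclear norm.

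## 1. Setting and known results

### 1.1 Definitions

Let $J:\mathbb R^p\to\mathbb R\cup\{+\infty\}$ be proper, lower semicontinuous and convex. Let $F(\beta,y)$ be continuous on $\mathbb R^p\times\mathbb R^n$ and convex in $\beta$. We assume that its gradient $\nabla F$ in $\beta$ is $C^1$ in $(\beta,y)$. (The paper [V] states smoothness separately in each variable, but its use of the implicit function theorem requires this joint form.) Put
$$f_y=F(\cdot,y)+J,\qquad S(y)=\operatorname{argmin}f_y=\{\beta:-\nabla F(\beta,y)\in\partial J(\beta)\}.$$

We say that $J$ is **smooth on $M$ at $\beta\in M$** if, near $\beta$, the set $M$ is a $C^2$ submanifold of $\mathbb R^p$ and $J|_M$ is finite and $C^2$. Let $T$ be the tangent space at $\beta$, and $P$ the orthogonal projector onto it. If $q\in\partial J(\beta)$, then $\beta$ minimizes $J-\langle q,\cdot\rangle$. Hence
$$Pq=\nabla_MJ(\beta)\qquad\text{for all }q\in\partial J(\beta).\tag{1}$$

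Let $Q=\nabla_M^2F(\beta,y)+\nabla_M^2J(\beta)$ be the Riemannian Hessian of $f_y|_M$, extended by zero on $T^\perp$. With $Q^+$ its pseudo-inverse, define
$$K(\beta,y)=-Q^+D_y\nabla F(\beta,y).$$
(In [V], $Q^+$ is followed by the projector onto $(\partial J(\beta)-\partial J(\beta))^\perp$. By (1), this changes nothing.)

A minimizer $\beta\in S(y)$ is **$M$-regular** if $J$ is smooth on $M$ at $\beta$ and $Q$ is positive definite on $T$. This is the restricted positive definiteness condition of [V].

Following Lewis [L], $J$ is **partly smooth** at $\beta$ relative to $M$ if it is smooth on $M$ at $\beta$ and has two further properties:

- *Sharpness:* the affine hull of $\partial J(\beta)$ is a translate of $T^\perp$.
- *Continuity:* $\partial J|_M$ is continuous at $\beta$. In particular, if $\beta_k\to\beta$ in $M$, every point of $\partial J(\beta)$ is a limit of points of $\partial J(\beta_k)$.

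As in the proof of [V, Theorem 3], let $\widehat M$ be the set of such points $\beta$. A minimizer $\beta\in S(y)$ is **degenerate** if $-\nabla F(\beta,y)$ lies on the relative boundary of $\partial J(\beta)$. Given the family $\mathscr M$ of active manifolds of $J$, the **transition set** is
$$\mathcal H=\bigcup_{M\in\mathscr M}\operatorname{bd}\operatorname{Deg}(M),\qquad 
\operatorname{Deg}(M)=\{y:\text{some }\beta\in S(y)\cap\widehat M\text{ is degenerate}\}.$$

The following hypotheses are assumed only where stated.

**(R)** $F(\beta,y)=F_0(X\beta,y)$ for an arbitrary matrix $X\in\mathbb R^{n\times p}$. The gradient $\nabla F_0$ is $C^1$, each $F_0(\cdot,y)$ is strongly convex with modulus $\tau>0$, and $\|D_y\nabla F_0\|\le L$. Minimizers exist, as is implicit in [V].

**(O)** $\mathscr M$ is finite, and $F$, $J$ and all $M\in\mathscr M$ are definable in an o-minimal structure (for example, they are semialgebraic).

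The **prediction** is $\hat\mu(y)=X\beta$ for $\beta\in S(y)$. We write $\Delta=XK$. "Null" always refers to Lebesgue measure.

### 1.2 The theorems of Vaiter et al.

The first three theorems of [V] form a chain, each used to prove the next.

**(V1) Local sensitivity.** If $y\notin\mathcal H$, $M\in\mathscr M$, and $\beta\in S(y)\cap\widehat M$ is $M$-regular, then:

> **(LS)** There are an open set $V\ni y$ and a $C^1$ map $b:V\to M$ with $b(y)=\beta$, such that $b(z)\in S(z)$ and $Db(z)=K(b(z),z)$ for all $z\in V$.

**(V2) Divergence.** If, in addition, $F(\beta,y)=F_0(X\beta,y)$ with $\nabla^2F_0$ positive definite, then $\hat\mu$ is $C^1$ near $y$ and $\operatorname{div}\hat\mu(y)=\operatorname{tr}\Delta(\beta,y)$.

**(V3) Degrees of freedom.** Let $h:\mathbb R^n\to\mathbb R^n$ be differentiable and Lipschitz, and put $g=h\circ\hat\mu$. Let $Y\sim N(m,\sigma^2I_n)$; in [V], $m=h(X\beta_0)$. Let $\mathcal G$ be the set of $y\notin\mathcal H$ that have no regular minimizer.

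1. Under (O), $\mathcal H$ is null.
2. Under (R), $g$ is Lipschitz.
3. Assume (O) and (R), and that $\mathcal G$ is null. Then $\widehat{\mathrm{df}}=\operatorname{tr}\big(Dh(\hat\mu(Y))\,\Delta(\beta,Y)\big)$, computed at any regular minimizer $\beta$, satisfies
$$
\mathbb E\,\widehat{\mathrm{df}}=\mathbb E\operatorname{div}g(Y),\qquad
\mathbb E\big[\|Y-g(Y)\|^2+2\sigma^2\widehat{\mathrm{df}}-n\sigma^2\big]=\mathbb E\|g(Y)-m\|^2.\tag{U}
$$

The proof in [V] invokes Lewis's calculus rules, his local sharpness result and two of his sensitivity theorems [L, 2.10, 4.6, 4.7, 5.5, 5.7]. It also uses a stability theorem of Bonnans and Shapiro, and o-minimal dimension theory.

### 1.3 Other work

Special cases of (V3) were known for the Lasso and generalized Lasso [ZHT, TT, D+], and for convex constraints with a full-rank design [K]. For least squares with a general convex penalty, almost-everywhere differentiability of $\hat\mu$ is well known; see [BZ]. The issue is to identify the derivative.

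Later treatments of smooth sensitivity under partial smoothness [LL, HS] assume nondegeneracy. That assumption can fail on an open set of observations when $X$ is not injective. The paper [FMP] drops it, but localizes the active stratum rather than computing a derivative. The transition-set method is reused in [PP]. I know of no proof of (V3) in this generality other than the one in [V].

## 2. What is new

**Theorem A (degrees of freedom).** *Assume (R), and let $\mathscr M$ be any countable family of subsets of $\mathbb R^p$.*

1. *The map $\hat\mu$ is single-valued and $(L/\tau)$-Lipschitz.*
2. *For almost every $y$, we have $D\hat\mu(y)=\Delta(\beta,y)$ for every $M\in\mathscr M$ and every $M$-regular $\beta\in S(y)$.*
3. *If almost every $y$ has a minimizer that is regular for some $M\in\mathscr M$, then (U) holds.*

Theorem A assumes no sharpness, no continuity of $\partial J$ and no definability. Its proof uses neither $\mathcal H$ nor (V1).

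For the local theorem, let $W$ range over the open balls with rational center and radius, and put
$$\mathcal H^*=\mathcal H\ \cup\bigcup_{\substack{M\in\mathscr M\\ M\text{ not affine}}}\ \bigcup_W\ \operatorname{bd}\operatorname{Deg}(M\cap W).$$
Thus $\mathcal H^*=\mathcal H$ when the manifolds are affine. This includes all polyhedral penalties, the group Lasso and total variation.

**Theorem B (local sensitivity).** *Statements (V1) and (V2) hold with $\mathcal H^*$ in place of $\mathcal H$. They hold with $\mathcal H$ itself if $M$ is affine, or $\beta$ is nondegenerate, or $\beta$ is the only minimizer of $f_y$.*

This is the one place where I do not prove the printed statement, because **(V1) and (V2) are false as printed for curved manifolds**. Section 6 gives counterexamples.

**Theorem C (definable data).** *Assume (O).*

1. *The sets $\mathcal H$ and $\mathcal H^*$ are null.*
2. *For almost every $y$, every $M\in\mathscr M$ and every $\beta\in S(y)\cap M$, there is a $C^1$ map $b$ near $y$ with $b(y)=\beta$ and $b(z)\in S(z)\cap M$.*
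3. *Under (R), parts 2 and 3 of Theorem A hold with regularity replaced by the sole requirement that $J$ be smooth on $M$ at $\beta$.*

The three parts of (V3) follow from C(1), A(1) and A(3), since every $y\notin\mathcal G\cup\mathcal H$ has a regular minimizer. So (V3) is proved at full strength. Parts C(2) and C(3) are not needed for this. They show in addition that the hypothesis on $\mathcal G$ can be deleted.

## 3. Two facts from calculus

**Lemma 1.** *Let $J$ be smooth on $M$ at $\beta\in S(y)$.*

*(a) Suppose that $b$ is $C^1$ near $y$, that $b(y)=\beta$, and that each $b(z)$ is a critical point of $f_z|_M$. Then*
$$Q\,Db(y)=-P\,D_y\nabla F(\beta,y).\tag{2}$$

*(b) If $\beta$ is $M$-regular, there are open sets $U\ni\beta$, $V\ni y$ and a $C^1$ map $b:V\to M\cap U$ with the following properties. The function $J$ is smooth on $M$ throughout $M\cap U$. For each $z\in V$, the point $b(z)$ is the only critical point of $f_z|_{M\cap U}$, and $Db(z)=K(b(z),z)$.*

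*Proof.* Let $\phi$ be a $C^2$ local parametrization of $M$ at $\beta$. The point $\phi(u)$ is critical for $f_z|_M$ exactly when the $C^1$ map
$$G(u,z)=\nabla(f_z\circ\phi)(u)=D\phi(u)^\top\nabla F(\phi(u),z)+\nabla(J\circ\phi)(u)$$
vanishes. At a zero of $G$, with $A=D\phi(u)$, we have
$$D_uG=A^\top QA,\qquad D_zG=A^\top D_y\nabla F.$$

For (a), differentiate $G(\phi^{-1}(b(z)),z)=0$. This gives $A^\top(Q\,Db+D_y\nabla F)=0$, which is (2) because $A$ has range $T$.

For (b), $D_uG$ is positive definite at the base point, so the implicit function theorem gives $U$, $V$ and $b$. Shrink $V$ so that $D_uG$ stays positive definite along $b$. Since $Db(z)$ takes values in the tangent space, (2) applied at $z$ gives $Db(z)=K(b(z),z)$; the derivation of (2) used only criticality. ∎

We call $b$ a **branch**. Its values are critical points on $M$. They need not minimize $f_z$ on $\mathbb R^p$.

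The next lemma is classical; see [EG, §3.1.2].

**Lemma 2.** *Let $r$ be a locally Lipschitz map on an open subset of $\mathbb R^n$. Then $Dr$ exists and vanishes at almost every zero of $r$.*

*Proof.* By Rademacher's theorem, $Dr$ exists almost everywhere. If $r(z)=0$ and $\partial_ir(z)$ exists and is nonzero, then $z$ is an isolated zero of $r$ on the line $z+\mathbb Re_i$. The Borel set of such points therefore meets each line parallel to $e_i$ in a countable set. By Fubini's theorem it is null. ∎

## 4. Proof of Theorem A

**(1)** Let $\beta\in S(y)$ and $\beta'\in S(y')$, and put $\mu=X\beta$, $\mu'=X\beta'$. Monotonicity of $\partial J$ gives
$$\langle\nabla F_0(\mu,y)-\nabla F_0(\mu',y'),\,\mu-\mu'\rangle\le0.$$
Hence
$$
\begin{aligned}
\tau\|\mu-\mu'\|^2&\le\langle\nabla F_0(\mu,y)-\nabla F_0(\mu',y),\,\mu-\mu'\rangle\\
&\le\langle\nabla F_0(\mu',y')-\nabla F_0(\mu',y),\,\mu-\mu'\rangle\le L\|y-y'\|\,\|\mu-\mu'\|.
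\end{aligned}
$$
This is the Lipschitz bound. Taking $y=y'$ shows that $\hat\mu$ is single-valued.

**(2)** Since $\mathscr M$ is countable, we may fix $M$. Let $Z$ be the set of pairs $(\beta,y)$ such that $\beta\in S(y)$ is $M$-regular. The open sets $U\times V$ from Lemma 1(b) cover $Z$. Choose a countable subcover $U_k\times V_k$, with branches $b_k$.

Apply Lemma 2 to each map $\hat\mu-Xb_k$ on $V_k$. We obtain a single null set $N$ such that, for all $k$,
$$y\in V_k\setminus N\ \text{ and }\ \hat\mu(y)=Xb_k(y)\quad\Longrightarrow\quad D\hat\mu(y)=X\,Db_k(y).$$

Now let $(\beta,y)\in Z$ with $y\notin N$, and choose $k$ with $(\beta,y)\in U_k\times V_k$. The minimizer $\beta$ is a critical point of $f_y|_{M\cap U_k}$, so $\beta=b_k(y)$. Thus $\hat\mu(y)=Xb_k(y)$, and
$$D\hat\mu(y)=X\,Db_k(y)=\Delta(\beta,y).$$

**(3)** By part (2) and the chain rule, $\widehat{\mathrm{df}}=\operatorname{div}g(Y)$ almost surely, whichever regular minimizer is chosen. This variable is bounded because $g$ is Lipschitz. The first identity in (U) follows.

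Stein's lemma [S] states that $\mathbb E\langle Y-m,g(Y)\rangle=\sigma^2\,\mathbb E\operatorname{div}g(Y)$ for Lipschitz $g$. The second identity follows by taking expectations in
$$\|g(Y)-m\|^2=\|Y-g(Y)\|^2+2\langle Y-m,\,g(Y)-m\rangle-\|Y-m\|^2.\qquad∎$$

The proof never asks whether a branch continues to minimize at nearby observations. That question is what requires partial smoothness and the transition set in [V]. Comparing a nonsmooth map with its smooth selections is a familiar device for piecewise differentiable functions [Sc].

Part (2) holds almost surely under any law with a density. It therefore also gives the unbiased divergence estimate for continuous exponential families in [V, Theorem 4(i)].

## 5. Proof of Theorem B

Take $U$ and $b$ from Lemma 1(b). To prove (LS), it suffices to show that $b(z)\in S(z)$ for all $z$ near $y$.

Statement (V2) then follows. Strict convexity of $F_0(\cdot,z)$ makes $X$ constant on $S(z)$, since otherwise the midpoint of two minimizers would have a smaller value. So $\hat\mu=Xb$ near $y$.

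**Case 1: $\beta$ is nondegenerate.** We use the standard separation argument for persistence of nondegeneracy (compare [L, DHM]).

Suppose that $z_k\to y$ and $\beta_k=b(z_k)\notin S(z_k)$. Then
$$v_k=-\nabla F(\beta_k,z_k)\notin\partial J(\beta_k),\qquad v_k\to v=-\nabla F(\beta,y).$$
By continuity, the closed convex set $\partial J(\beta_k)$ is nonempty for large $k$. Let $q_k$ be its point nearest to $v_k$, and put $w_k=(v_k-q_k)/\|v_k-q_k\|$. Then
$$\langle w_k,\,q-v_k\rangle\le0\qquad\text{for all }q\in\partial J(\beta_k).\tag{3}$$

Both $v_k$ and $q_k$ have tangential component $\nabla_MJ(\beta_k)$, the first because $\beta_k$ is critical and the second by (1). So $w_k$ is normal to $M$ at $\beta_k$. Along a subsequence, $w_k$ converges to a unit normal $w$ at $\beta$.

By sharpness and nondegeneracy, $v+\varepsilon w\in\partial J(\beta)$ for some $\varepsilon>0$. By continuity, this point is a limit of points of $\partial J(\beta_k)$. Passing to the limit in (3) gives $\varepsilon\le0$, a contradiction.

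**Case 2: $\beta$ is degenerate.** Then $y\in\operatorname{Deg}(M\cap W)$ for every open $W\ni\beta$. If $y$ is not on the boundary of this set, every $z$ near $y$ has a minimizer $\beta_z\in M\cap W$. We choose $W$ according to the hypothesis.

- *$M$ is affine and $y\notin\mathcal H$.* Take $W=\mathbb R^p$. The function $f_z|_M$ is convex, so its critical point $b(z)$ minimizes it. Hence $f_z(b(z))\le f_z(\beta_z)$, and $b(z)\in S(z)$.

- *$M$ is not affine and $y\notin\mathcal H^*$.* Take a rational ball with $\beta\in W\subset U$. Then $\beta_z$ is a critical point of $f_z|_{M\cap U}$, so $b(z)=\beta_z$.

- *$S(y)=\{\beta\}$ and $y\notin\mathcal H$.* Take $W=\mathbb R^p$, and let $B\subset U$ be a closed ball centered at $\beta$. By lower semicontinuity, $f_y-f_y(\beta)$ has a positive lower bound on $\operatorname{bd}B$. By continuity of $F$, we have $f_z>f_z(\beta)$ on $\operatorname{bd}B$ for $z$ near $y$. Convexity gives $S(z)\subset B$, so again $b(z)=\beta_z$. ∎

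## 6. Why the local theorem needs a correction

Step 2 of the proof of (V1) in [V] identifies $\beta_z$ with $b(z)$ by uniqueness. That uniqueness is only local, whereas $y\notin\mathcal H$ only provides a minimizer somewhere on $M$.

In both examples below, $\beta=(s,t)$ and $\mathscr M=\{\mathbb R^2,M\}$. We have $\operatorname{Deg}(\mathbb R^2)=\varnothing$, because a singleton has empty relative boundary.

**Example 1: (V1) fails.** Take $J(\beta)=\max(\|\beta\|-1,0)$, with $M$ the unit circle. This is a running example of [V], with the same manifolds. For $y\in\mathbb R$, let
$$F(\beta,y)=\tfrac12(s-\sin y)^2+y^2(t+\cos y)^2.$$
(To write this as $F_0(X\beta,y)$, take $X=I_2$ and add an unused second observation.)

For every $y$, the point $\gamma(y)=(\sin y,-\cos y)\in M$ is a minimizer, with value $0$. It is degenerate, because $\nabla F=0$ there and $\partial J(\gamma(y))=[0,1]\,\gamma(y)$. Thus $\operatorname{Deg}(M)=\mathbb R$ and $\mathcal H=\varnothing$.

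At $y=0$, the point $(0,1)$ is also a minimizer. It is $M$-regular, since $f_0(\sin\theta,\cos\theta)=\frac12\sin^2\theta$. But for $y\ne0$ the only minimizer is $\gamma(y)$, which tends to $(0,-1)$ as $y\to0$. No continuous selection of minimizers passes through $(0,1)$.

**Example 2: (V2) fails, even for the squared loss and semialgebraic data.** Let $X\beta=s$ and $F(\beta,y)=\frac12(s-y)^2$. Put
$$C=\{(s,t):\max(s-1,0)^3+t^2\le1\},\qquad \psi(s,t)=\frac{s^2}{2\omega(t)},\qquad \omega(t)=5-(t+1)^2.$$
Let $J=\psi$ on the closed convex set $C$, and $J=+\infty$ elsewhere. On $C$, the function $\omega$ is positive and concave, so $\psi=\sup_a\big(as-\frac12a^2\omega(t)\big)$ is convex.

The boundary $M$ of $C$ is a connected $C^2$ curve. On it, $\partial J=\nabla\psi+\mathbb R_+\nu$, where $\nu$ is the outer unit normal. Hence $J$ is partly smooth relative to $M$.

Since $\omega\le\omega(-1)=5$, the point $(5y/6,-1)\in M$ is a minimizer for $|y|<1$. It is degenerate, because $\nabla(F+\psi)=0$ there. So $0\notin\mathcal H$ and $\hat\mu'(0)=5/6$.

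At $y=0$, the minimizer $(0,1)$ is $M$-regular, since $f_0(s,1)=s^2$ near $s=0$. It gives $\Delta=1/2\ne5/6$.

## 7. Proof of Theorem C

We use two textbook facts about o-minimal structures [vdD, Chapters 1 and 7].

- A set described by a first-order formula in definable sets and functions is definable.
- Every definable subset of $\mathbb R^d$ is a finite disjoint union of $C^1$ cells.

A $C^1$ cell is built by adding one coordinate at a time. Each step replaces the current cell either by the graph of a function over it, or by a band $\{(x,t):\ell(x)<t<u(x)\}$ over it. The functions are restrictions of $C^1$ functions on open sets, and $\ell\equiv-\infty$ or $u\equiv+\infty$ is allowed. If every step is a band, the cell is open. Otherwise it is null, by Fubini's theorem. Such decompositions have been used for generic sensitivity before; see [BDL].

**(1)** This part follows the reasoning of [V]. Each set $\operatorname{Deg}(M\cap W)$, with $W$ a ball or $\mathbb R^p$, has a first-order description:

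- Subgradients are given by the subgradient inequality.
- Derivatives, tangent vectors and continuity have $\varepsilon$–$\delta$ definitions.
- Smoothness of $J$ on $M$ means that $M$ is locally a $C^2$ graph over one of the finitely many coordinate subspaces, and that $J$ is $C^2$ in those coordinates.
- Sharpness means that a vector is tangent exactly when it is orthogonal to all differences of subgradients.
- A point $v$ of a convex set $C$ is in its relative interior exactly when $\forall q\in C\ \exists\varepsilon>0:\ v+\varepsilon(v-q)\in C$.

Decompose this definable set and its complement into cells. Its boundary meets none of the open cells, so it is null. The sets $\mathcal H$ and $\mathcal H^*$ are countable unions of such boundaries.

**(2)** For each $M$, decompose the definable set $\{(y,\beta):\beta\in S(y)\cap M\}$ into $C^1$ cells, with the coordinates of $y$ first. Each cell projects onto a cell of $\mathbb R^n$. Let $N$ be the union of the projections that are not open. It is null.

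Let $y\notin N$ and $\beta\in S(y)\cap M$. The cell containing $(y,\beta)$ is built in $p$ steps from an open neighborhood of $y$. Define the coordinates of $b$ in order:

- If step $i$ is the graph of $\ell$, put $b_i(z)=\ell(z,b_1(z),\dots,b_{i-1}(z))$.
- If step $i$ is a band, put $b_i(z)=\beta_i$.

The strict inequalities defining the bands persist for $z$ near $y$. So $(z,b(z))$ stays in the cell, and $b$ is the required map.

**(3)** Let $y\notin N$, let $J$ be smooth on $M$ at $\beta\in S(y)$, and take $b$ from part (2). Add the strong convexity inequality for $F_0$ to the subgradient inequality for $-\nabla F(\beta,y)\in\partial J(\beta)$. This gives
$$f_y(\beta')\ge f_y(\beta)+\tfrac\tau2\|X(\beta'-\beta)\|^2\qquad\text{for all }\beta'.$$
Expanding to second order along a curve in $M$ yields
$$\langle Q\xi,\xi\rangle\ge\tau\|X\xi\|^2\qquad\text{for all }\xi\in T.\tag{4}$$

By (2), $K=Q^+Q\,Db(y)$. Hence $Db(y)-K$ takes values in $T\cap\ker Q$, which lies in $\ker X$ by (4). Since $\hat\mu=Xb$ near $y$,
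$$D\hat\mu(y)=X\,Db(y)=XK=\Delta(\beta,y).$$
The identities (U) follow as in Section 4. ∎

**Corollary (nuclear norm).** *Let $F(\beta,y)=\frac12\|y-X\beta\|^2$, where $X$ is any linear map on matrices, and let $J=\lambda\|\cdot\|_*$ with $\lambda>0$. Let $Y\sim N(m,\sigma^2I_n)$. Choose any $\beta\in S(Y)$, and compute $Q$ on the manifold of matrices with the same rank as $\beta$. Then $\widehat{\mathrm{df}}=\operatorname{tr}(XQ^+X^\top)$ satisfies (U) with $g=\hat\mu$.*

*Proof.* Minimizers exist by coercivity. The function $J$ and the finitely many fixed-rank manifolds are semialgebraic, and $J$ is smooth on each of these manifolds [DDL]. Apply Theorem C(3). ∎

This case was left open in [V, §1.5], because a regular minimizer was not known to exist. For the Lasso, Theorem C(3) gives the rank of the active columns of $X$ at any minimizer, which is the formula of [TT].

## References

[V] S. Vaiter, C. Deledalle, J. Fadili, G. Peyré, C. Dossal. The degrees of freedom of partly smooth regularizers. *Ann. Inst. Statist. Math.* 69 (2017). arXiv:1404.5557.

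[BDL] J. Bolte, A. Daniilidis, A. S. Lewis. Generic identifiability and second-order sufficiency in tame convex optimization. arXiv:0901.3117.

[BZ] P. C. Bellec, C.-H. Zhang. De-biasing convex regularized estimators and interval estimation in linear models. arXiv:1912.11943.

[D+] C. Dossal, M. Kachour, J. Fadili, G. Peyré, C. Chesneau. The degrees of freedom of the Lasso for general design matrix. *Statist. Sinica* 23 (2013), 809–828.

[DDL] A. Daniilidis, D. Drusvyatskiy, A. S. Lewis. Orthogonal invariance and identifiability. arXiv:1304.1198.

[DHM] A. Daniilidis, W. Hare, J. Malick. Geometrical interpretation of the predictor-corrector type algorithms in structured optimization problems. *Optimization* 55 (2006).

[EG] L. C. Evans, R. F. Gariepy. *Measure Theory and Fine Properties of Functions.* CRC Press, 1992.

[FMP] J. Fadili, J. Malick, G. Peyré. Sensitivity analysis for mirror-stratifiable convex functions. arXiv:1707.03194.

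[HS] N. T. V. Hang, E. Sarabi. A fresh look into variational analysis of $\mathcal C^2$-partly smooth functions. arXiv:2411.00655.

[K] K. Kato. On the degrees of freedom in shrinkage estimation. *J. Multivariate Anal.* 100 (2009).

[L] A. S. Lewis. Active sets, nonsmoothness, and sensitivity. *SIAM J. Optim.* 13 (2002), 702–725.

[LL] A. S. Lewis, J. Liang. Partial smoothness and constant rank. arXiv:1807.03134.

[PP] C. Poon, G. Peyré. Degrees of freedom for off-the-grid sparse estimation. arXiv:1911.03577.

[S] C. Stein. Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9 (1981), 1135–1151.

[Sc] S. Scholtes. *Introduction to Piecewise Differentiable Equations.* Springer, 2012.

[TT] R. J. Tibshirani, J. Taylor. Degrees of freedom in lasso problems. *Ann. Statist.* 40 (2012), 1198–1232.

[vdD] L. van den Dries. *Tame Topology and O-minimal Structures.* Cambridge University Press, 1998.

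[ZHT] H. Zou, T. Hastie, R. Tibshirani. On the "degrees of freedom" of the lasso. *Ann. Statist.* 35 (2007), 2173–2192.
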